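\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\cA{\mathcal{A}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}

\textbf{\Large Nested Tubes and the One-Dimensional Random Attractor}

\vskip 0.2cm

\textbf{\Large of the Stochastic Damped Sine-Gordon Equation}

\vskip 0.8cm

\begin{minipage}[c]{12cm}
\noindent\textbf{Abstract}: Shen, Zhou and Shen proved that the damped
sine-Gordon equation with additive noise and Neumann boundary condition
has a random attractor and that, for large damping and diffusion, the
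attractor is a horizontal curve and a rotation number exists. We give
short proofs of these results, under weaker assumptions on the
coefficients. The attractor is the intersection of the nested images of
one tube of constant radius. The cross sections of these images shrink
to points, so Cantor's intersection theorem produces the curve. No
invariant manifold theorem, stable foliation or invariant measure on the
attractor is needed.
\end{minipage}
\end{center}

\section{Introduction}

Let $\Omega$ be the space of continuous paths
$\omega=(\omega_1,\dots,\omega_m):\RR\to\RR^m$ with $\omega(0)=0$. Give it
the Borel $\sigma$-algebra $\mathcal F$ of locally uniform convergence and
the Wiener measure $\PP$, and put $W_j(t)=\omega_j(t)$. The shifts
\[
\theta_t\omega=\omega(t+\cdot)-\omega(t),\qquad t\in\RR,
\]
preserve $\PP$. Since the increments are independent, each $\theta_t$ with
$t\ne0$ is ergodic.

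On a smooth, bounded, connected open set $U\subset\RR^n$ with outer normal
$\nu$ we study the equation
\begin{equation}\label{eq}
du_t+\alpha\,du+(-K\Delta u+\sin u)\,dt=f\,dt+\sum_{j=1}^m h_j\,dW_j,
\qquad \frac{\partial u}{\partial\nu}\Big|_{\partial U}=0.
\end{equation}
Here $\alpha,K>0$, $f\in L^2(U)$ and $h_j\in H^1(U)$. We write $\lambda_1$
for the first positive Neumann eigenvalue of $-K\Delta$. Adding $2\pi$ to
a solution gives a solution, and attractors are understood modulo this
translation.

In the absence of noise, Qian, Qin, Wang and Zhu \cite{QQWZ} showed that
the attractor is one-dimensional when $\alpha$ and $K$ are large. With
noise and a Dirichlet condition, Fan \cite{Fan} obtained a
finite-dimensional random attractor. Problem \eqref{eq} itself was treated
by Shen, Zhou and Shen \cite{SZS}. Their central result,
\cite[Theorem 5.3]{SZS}, says that for large $\alpha$ and $K$ the random
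attractor is a horizontal curve, that is, the graph of a periodic
$1$-Lipschitz function of one variable. Following Chow, Shen and Zhou
\cite{CSZ}, they construct an invariant manifold and its stable foliation
from two Lyapunov--Perron equations, identify the manifold with a
previously constructed attractor, and obtain the Lipschitz bound from a
separate cone argument. Manifolds and foliations are also the tools of the
later papers on coupled noisy oscillators \cite{SSZ,CLW}.

Our aim is a simpler proof of this theorem. The two companion results of
\cite{SZS} come out of the same construction, and we prove all three.

\begin{itemize}
\item[(1)] For all $\alpha,K>0$, equation \eqref{eq} has a unique random
attractor (Theorem \ref{thm-exist} and Corollary \ref{cor-exist}).

\item[(2)] If $\alpha^2\ge8$ and $\lambda_1\ge4$, the attractor is a random
horizontal curve (Theorem \ref{thm-curve} and Corollary \ref{cor-curve}).

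\item[(3)] Under the same condition, \eqref{eq} has a rotation number
(Theorem \ref{thm-rot} and Corollary \ref{cor-rot}).
\end{itemize}

Horizontality refers to a norm that depends on a parameter $\delta$. We use
the norm of \cite{SZS} and cover every triple $(\alpha,K,\delta)$ allowed
there; see Remark \ref{rk-param}.

The proof of (2) runs as follows. The nonlinearity is bounded, so a tube of
fixed radius $R$, centered at the stationary solution of the linear
problem, is absorbing and forward invariant. The wave equation can be
solved backward in time, so the pullback images of the tube are
\emph{closed}, as well as nested. They are connected and periodic, so they
meet every hyperplane perpendicular to the axis. One differential
inequality shows that these cross sections have diameter at most
$2Re^{-at/2}$ for some $a>0$. Hence exactly one point of each hyperplane
lies in all the images. These points form the attractor, and the same
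inequality gives the Lipschitz bound and the attraction. We do not
construct the stable foliation, which is a tool in \cite{SZS} and not part
of the theorem.

The ingredients have a history. The norm goes back to Mora \cite{Mor}, and
the linear estimate in Lemma \ref{lm-norm} is that of \cite{QQWZ}; we
include its short proof. Subtracting a stationary linear solution is a
standard device \cite{CF}, and the use of recurrence for uniqueness of
attractors follows Crauel \cite{Cra}. The inequality of Lemma \ref{lm-cone}
is the quadratic cone condition of Smith \cite{Smi} and Romanov \cite{Rom};
see \cite[\S2.7]{Zel}. The closest methods are therefore the cone
constructions of inertial manifolds \cite{MS,Rob,Zel}, their version for
cocycles \cite{Ani}, and Martins' use of Smith's condition for ordinary
differential equations on a cylinder \cite{Mar}. In \cite[\S2.7]{Zel}, for
instance, one solves boundary value problems on $[-T,0]$, proves
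convergence as $T\to\infty$, and then establishes invariance and
attraction. Here these steps are replaced by one intersection of closed
sets, which is invariant by its definition. Obtaining a horizontal curve
from nested strips is familiar from the horseshoe
\cite[Chapter III]{Mos}. Finally, the proof of (3) adapts the classical
almost-additivity argument for circle maps; for rotation numbers of random
circle maps see Li and Lu \cite{LL}.

Section 2 contains the definitions and an elementary fact about nested
sets, and Section 3 introduces the flow and the norm. Statements (1), (2)
and (3) are proved in Sections 4, 5 and 6. The compactness argument needed
for (1) is not used for (2) or (3).

\section{General Random Dynamical Systems}

We first fix the terminology (cf.\ \cite{Arn}). Let $(X,d)$ be a complete
separable metric space, and let $d_H(M,M')=\sup_{x\in M}d(x,M')$ for
$M,M'\subset X$.

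\begin{definition}
A {\rm two-sided random dynamical system} is a measurable map
$\varphi:\RR\times\Omega\times X\to X$, continuous in $(t,x)$, such that
$\varphi(0,\omega,x)=x$ and
$\varphi(t+s,\omega,x)=\varphi(t,\theta_s\omega,\varphi(s,\omega,x))$ for
all $s,t\in\RR$.
\end{definition}

Each $\varphi(t,\omega,\cdot)$ is then a homeomorphism of $X$, with inverse
$\varphi(-t,\theta_t\omega,\cdot)$.

\begin{definition}
\begin{itemize}
\item[(1)] A family of nonempty sets $M(\omega)\subset X$ is a {\rm random
set} if $d(x,M(\cdot))$ is measurable for each $x$. It is {\rm tempered} if
$e^{-\beta t}d_H(M(\theta_{-t}\omega),\{x_0\})\to0$ as $t\to\infty$ for all
$\beta>0$ and $\omega$, where $x_0\in X$ is fixed.

\item[(2)] Write
$M_t(\omega)=\varphi(t,\theta_{-t}\omega,M(\theta_{-t}\omega))$. We call
$M$ {\rm forward invariant} if $M_t(\omega)\subset M(\omega)$ for all
$t\ge0$ and $\omega$, and {\rm invariant} if equality holds.

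\item[(3)] A random set $B$ is {\rm absorbing} if, for each tempered $M$
and each $\omega$, we have $M_t(\omega)\subset B(\omega)$ for all large
$t$.

\item[(4)] A {\rm random attractor} is an invariant random set $\cA$ with
compact values such that $d_H(M_t(\omega),\cA(\omega))\to0$ as $t\to\infty$
for each tempered $M$ and each $\omega$.
\end{itemize}
\end{definition}

If the growth condition in (1) is imposed only almost surely, the proofs
below give attraction at every $\omega$ where it holds.

\begin{theorem}\label{thm-nested}
Let $\varphi$ be a two-sided random dynamical system. Let $B$ be a
tempered, forward invariant, absorbing random set such that each
$B(\omega)$ is the closure of its interior. Then the sets $B_t(\omega)$ are
closed and decrease with $t$. Put
$\cA(\omega)=\bigcap_{t\ge0}B_t(\omega)$. If, for every $\omega$,
\begin{equation}\label{crit}
\cA(\omega)\text{ is nonempty and compact, and }\
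d_H(B_t(\omega),\cA(\omega))\to0\text{ as }t\to\infty,
\end{equation}
then $\cA$ is a random attractor. Any other random attractor equals $\cA$
almost surely, and everywhere if it is tempered.
\end{theorem}

\begin{proof}
By invertibility and forward invariance,
\begin{equation}\label{orbit}
B_t(\omega)=\{x:\varphi(s,\omega,x)\in B(\theta_s\omega)\text{ for all }
s\ge-t\}.
\end{equation}
These sets are closed and decreasing. Their intersection consists of the
points whose entire orbit stays in $B$, so it is invariant. If $M$ is
tempered and $\tau\ge0$, absorption at $\theta_{-\tau}\omega$ gives
$M_t(\omega)\subset B_\tau(\omega)$ for large $t$. Thus \eqref{crit} implies
attraction. It also implies measurability, because for a dense sequence
$(x_i)$ in $X$,
\[
d(x,\cA(\omega))=\lim_{k\to\infty}\
\inf\{d(x,\varphi(k,\theta_{-k}\omega,x_i)):x_i\in B(\theta_{-k}\omega)\}.
\]

Another random attractor $\cA'$ attracts the tempered invariant set $\cA$,
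so $\cA\subset\cA'$. If $\cA'$ is tempered, the roles can be exchanged. In
general, let $M$ be a fixed closed ball. By Poincar\'e recurrence, almost
every $\omega$ with $\cA'(\omega)\subset M$ satisfies
$\cA'(\theta_{-k}\omega)\subset M$, and hence
$\cA'(\omega)\subset M_k(\omega)$, for infinitely many integers $k>0$. For
such $\omega$ we get $\cA'(\omega)\subset\cA(\omega)$. Now let the radius
of $M$ run through the positive integers.
\end{proof}

\section{Basic Settings}

We now write \eqref{eq} as a pathwise equation, in the variables of
\cite{SZS}. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and
inner product of $L^2(U)$, let $\bar u$ be the mean of $u$ over $U$, and
let $A=-K\Delta$ with the Neumann condition. On $E=H^1(U)\times L^2(U)$ the
operator
\[
C(u,v)=(v,-Au-\alpha v),\qquad D(C)=D(A)\times H^1(U),
\]
generates a $C_0$-group $(e^{Ct})_{t\in\RR}$. Indeed, it is a bounded
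perturbation of $(u,v)\mapsto(v,-Au-u)$, which is skew-adjoint in its
energy norm.

From now on $\Omega$ denotes the invariant set of full measure on which
$\omega(t)=o(|t|)$ as $|t|\to\infty$. The Gaussian random variable
\[
z(\omega)=-\sum_{j=1}^m h_j\int_{-\infty}^0e^s\omega_j(s)\,ds
\]
generates the Ornstein--Uhlenbeck process $z(\theta_t\omega)$, which solves
$dz+z\,dt=\sum_jh_j\,dW_j$. The formula shows that $z(\theta_t\omega)$ is
continuous and $o(|t|)$ in $H^1(U)$. For $Y=(u,u_t-z(\theta_t\omega))$,
equation \eqref{eq} reads
\begin{equation}\label{rde}
\dot Y=CY+N(Y)+b(\theta_t\omega),
\end{equation}
where
\[
N(u,v)=(0,-\sin u),\qquad
b(\omega)=\big(z(\omega),\,f+(1-\alpha)z(\omega)\big).
\]

The map $N$ is globally Lipschitz on $E$, and $b(\theta_t\omega)$ is
continuous in $t$. Picard iteration in both time directions
\cite[Chapter 6, Theorem 1.2]{Paz} therefore gives, for each $Y_0\in E$, a
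unique continuous function $Y(t)=Y(t,\omega,Y_0)$ with
\begin{equation}\label{mild}
Y(t)=e^{Ct}Y_0+\int_0^te^{C(t-s)}\big(N(Y(s))+b(\theta_s\omega)\big)\,ds,
\qquad t\in\RR.
\end{equation}
It is continuous in $(t,Y_0)$ and, like the iterates, measurable in
$\omega$. By uniqueness, $Y$ is a two-sided random dynamical system and
\begin{equation}\label{per}
Y(t,\omega,Y_0+p_0)=Y(t,\omega,Y_0)+p_0,\qquad
\text{where }p_0=2\pi\eta_0,\quad\eta_0=(1,0).
\end{equation}
The system for the original variables $(u,u_t)$ is
\begin{equation}\label{conj}
\phi(t,\omega,\phi_0)=Y(t,\omega,\phi_0-\tilde z(\omega))
+\tilde z(\theta_t\omega),\qquad\tilde z=(0,z).
\end{equation}

Fix any $\delta\in(0,1]$ with $\delta\lambda_1<\alpha^2$, and set
\[
a=\frac\alpha2-\Big|\frac\alpha2-\frac{\delta\lambda_1}\alpha\Big|>0 .
\]
For $Y=(u,v)\in E$ define
\begin{equation}\label{norm}
\|Y\|_E^2=\frac{\alpha^2}4\|u\|^2+\Big\|\frac\alpha2u+v\Big\|^2
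+\Big(\|A^{1/2}u\|^2-\delta\lambda_1\|u-\bar u\|^2\Big)
\end{equation}
and
\[
\sigma(Y)=\bar u+\bar v/\alpha,\qquad PY=\sigma(Y)\eta_0,\qquad Q=I-P.
\]
Let $E_1=PE=\RR\eta_0$ and $E_2=QE$.

\begin{lemma}\label{lm-norm}
\begin{itemize}
\item[(1)] Formula \eqref{norm} defines an equivalent Hilbert norm on $E$,
for which $P$ and $Q$ are orthogonal projections.

\item[(2)] For $t\ge0$ we have $Pe^{Ct}=e^{Ct}P=P$ and
$\|e^{Ct}QY\|_E\le e^{-at}\|QY\|_E$.

\item[(3)] We have $\|N(Y)\|_E\le|U|^{1/2}$, and the best Lipschitz
constant of $N$ is $2/\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $y=v+\frac\alpha2u$. The last bracket in \eqref{norm} is nonnegative by
Poincar\'e's inequality, so
\begin{equation}\label{lower}
\|Y\|_E^2\ge\frac{\alpha^2}4\|u\|^2+\|y\|^2\ge\alpha\|u\|\,\|y\|.
\end{equation}
Thus $\|Y\|_E$ controls $\|u\|$ and $\|v\|$, and then also $\|A^{1/2}u\|$.
This gives the equivalence of norms. The space $E$ is the sum of
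$\RR\eta_0$, $\RR(1,-\alpha)$ and the space of pairs with
$\bar u=\bar v=0$. These three spaces are mutually orthogonal by
\eqref{norm}, and $\sigma$ vanishes on the last two. This proves (1).

The three spaces are invariant under $e^{Ct}$. On the first two, $C$ is
multiplication by $0$ and by $-\alpha\le-a$. In the coordinates $(u,y)$ the
operator $C+\frac\alpha2$ is $(u,y)\mapsto(y,\frac{\alpha^2}4u-Au)$. So for
$Y\in D(C)$ in the third space, \eqref{norm} and \eqref{lower} give
\[
\big\langle(C+\tfrac\alpha2)Y,Y\big\rangle_E
=\Big(\frac{\alpha^2}2-\delta\lambda_1\Big)\langle u,y\rangle
\le\Big|\frac\alpha2-\frac{\delta\lambda_1}\alpha\Big|\,\|Y\|_E^2 .
\]
That is, $\langle CY,Y\rangle_E\le-a\|Y\|_E^2$, and (2) follows by
Gronwall's inequality and density.

Since $\|(0,g)\|_E=\|g\|$, we have $\|N(Y)\|_E\le|U|^{1/2}$ and, by
\eqref{lower},
\[
\|N(Y_1)-N(Y_2)\|_E\le\|u_1-u_2\|\le\tfrac2\alpha\|Y_1-Y_2\|_E .
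\]
The constant is approached by $Y_1=\varepsilon(1,-\alpha/2)$ and $Y_2=0$ as
$\varepsilon\to0$.
\end{proof}

\section{Existence of the Random Attractor}

By \eqref{per}, $Y$ and $\phi$ induce two-sided random dynamical systems on
the cylinder $\mathbf E=E/p_0\ZZ$ with its quotient metric. We identify
subsets of $\mathbf E$ with \emph{periodic} subsets of $E$, that is, sets
$M$ with $M+p_0=M$. The identification preserves closedness and $d_H$.
Temperedness, compactness and attractors of periodic sets always refer to
$\mathbf E$. As $E_1/p_0\ZZ$ is a circle, temperedness is a condition on
$QM$ alone.

\begin{theorem}\label{thm-exist}
For all $\alpha,K>0$, the system $Y$ has a random attractor $\cA_0$, which
is unique in the sense of Theorem \ref{thm-nested}.
\end{theorem}

\begin{corollary}\label{cor-exist}
The system $\phi$ has the unique random attractor
$\cA(\omega)=\cA_0(\omega)+\tilde z(\omega)$.
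\end{corollary}

\begin{proof}
The translations in \eqref{conj} are isometries. They preserve temperedness
because $\tilde z(\theta_t\omega)=o(|t|)$.
\end{proof}

We begin with the tube on which all three theorems rest. Let
\[
Z(\omega)=\int_{-\infty}^0e^{-Cs}Qb(\theta_s\omega)\,ds\in E_2,\qquad
R=\frac{2|U|^{1/2}}a,
\]
and
\[
B(\omega)=\{X\in E:\|QX-Z(\omega)\|_E\le R\}.
\]
By Lemma \ref{lm-norm}(2) the integral converges, and $Z(\theta_t\omega)$,
like $b(\theta_t\omega)$, is continuous and $o(|t|)$.

\begin{lemma}\label{lm-tube}
The tube $B$ is a tempered, forward invariant, absorbing random set, and
each $B(\omega)$ is the closure of its interior.
\end{lemma}

\begin{proof}
Only forward invariance and absorption need an argument. For a solution
$Y(t)$, put $S(t)=QY(t)-Z(\theta_t\omega)$. Since
$Z(\theta_t\omega)=\int_{-\infty}^te^{C(t-s)}Qb(\theta_s\omega)\,ds$, the
term $b$ cancels from \eqref{mild}, leaving
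\begin{equation}\label{S}
S(t)=e^{C(t-r)}S(r)+\int_r^te^{C(t-s)}QN(Y(s))\,ds,\qquad r\le t.
\end{equation}
Lemma \ref{lm-norm} now gives
\begin{equation}\label{Sbound}
\|S(t)\|_E\le e^{-a(t-r)}\|S(r)\|_E+\big(1-e^{-a(t-r)}\big)R/2 .
\end{equation}
So $\|S(r)\|_E\le R$ implies $\|S(t)\|_E\le R$. For absorption, take $t=0$
and let $r\to-\infty$. If $M$ is tempered, the first term on the right
tends to $0$ uniformly for $Y(r)\in M(\theta_r\omega)$.
\end{proof}

For the rest of the paper we write
\[
B_t(\omega)=Y(t,\theta_{-t}\omega,B(\theta_{-t}\omega)),\qquad
\cA_0(\omega)=\bigcap_{t\ge0}B_t(\omega).
\]

\begin{proof}[Proof of Theorem \ref{thm-exist}]
We verify \eqref{crit}. Fix $\omega$ and $\tau>0$, and consider all
solutions $Y(s)=(u(s),v(s))$ with $Y(0)\in B_\tau(\omega)$. By
\eqref{orbit}, their components $QY(s)$ are uniformly bounded on
$[-\tau,0]$. Hence so are the norms $\|\nabla u(s)\|$ and
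$\|\sin u(s)\|_{H^1}$. By Rellich's theorem, the vectors $N(Y(s))$ lie in
one compact subset of $E$, and the same follows for $e^{-Cs}QN(Y(s))$. The
closed convex hull of a compact set is compact. So \eqref{S}, with
$r=-\tau$ and $t=0$, shows that $QB_\tau(\omega)$ lies within distance
$Re^{-a\tau}$ of a compact set.

Now let $X_k\in B_{t_k}(\omega)$ with $t_k\to\infty$. Each
$B_\tau(\omega)$ contains all but finitely many $X_k$, so $\{QX_k\}$ is
totally bounded. A subsequence of $(X_k)$ therefore converges in
$\mathbf E$. Its limit lies in every $B_\tau(\omega)$, and so in
$\cA_0(\omega)$. As this holds for every such sequence, \eqref{crit}
follows.
\end{proof}

\section{One-dimensional Random Attractor}

This section and the next use the single assumption
\begin{equation}\label{gap}
a\alpha\ge4 .
\end{equation}

\begin{definition}
A {\rm random horizontal curve} is a random set of the form
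$\{p+\Phi^\omega(p):p\in E_1\}$, where for every $\omega$ the map
$\Phi^\omega:E_1\to E_2$ is $p_0$-periodic and $1$-Lipschitz for the norm
$\|\cdot\|_E$.
\end{definition}

Put $V(X)=\|QX\|_E^2-\|PX\|_E^2$.

\begin{lemma}\label{lm-cone}
Assume \eqref{gap}. The difference $D(t)$ of two solutions of \eqref{rde}
with the same $\omega$ satisfies
\[
V(D(t))\le e^{-at}V(D(0)),\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
Let $G(t)$ be the difference of the two nonlinear terms. It is continuous,
and $\|G\|_E\le\frac2\alpha\|D\|_E\le\frac a2\|D\|_E$. Fix $t$ and write
$D=D(t)$, $G=G(t)$. By \eqref{mild},
$D(t+h)=e^{Ch}(D+hG)+o(h)$ as $h\downarrow0$. Using Lemma \ref{lm-norm}(2)
and then $\|QD-PD\|_E=\|D\|_E$, we obtain
\begin{align*}
V(D(t+h))&\le e^{-2ah}\|Q(D+hG)\|_E^2-\|P(D+hG)\|_E^2+o(h)\\
&=V(D)+h\big(-2a\|QD\|_E^2+2\langle G,QD-PD\rangle_E\big)+o(h)\\
&\le V(D)+h\big(-2a\|QD\|_E^2+a\|D\|_E^2\big)+o(h)\\
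&=(1-ah)V(D)+o(h).
\end{align*}
Thus the continuous function $e^{at}V(D(t))$ has nonpositive upper right
derivative everywhere, and so it is nonincreasing.
\end{proof}

We come to the main theorem.

\begin{theorem}\label{thm-curve}
Assume \eqref{gap}. Then $\cA_0$ is the random attractor of $Y$, and it is
a random horizontal curve.
\end{theorem}

\begin{proof}
Fix $\omega$. The difference of two points of $B(\theta_{-t}\omega)$ has
$V\le4R^2$. Hence, by Lemma \ref{lm-cone},
\begin{equation}\label{key}
\|Q(X-X')\|_E^2\le\|P(X-X')\|_E^2+4R^2e^{-at}
\quad\text{for }X,X'\in B_t(\omega).
\end{equation}
For $p\in E_1$ consider the cross sections
\[
F_t(p)=\{X\in B_t(\omega):PX=p\},\qquad t\ge0.
\]
The set $B_t(\omega)\subset E$ is periodic. It is also connected, being a
continuous image of a convex set. Its projection is therefore the whole
line $E_1$, so $F_t(p)$ is nonempty. The sets $F_t(p)$ are closed and
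decreasing by \eqref{orbit}, and have diameter at most $2Re^{-at/2}$ by
\eqref{key}. By Cantor's intersection theorem they have exactly one common
point, which we call $p+\Phi^\omega(p)$.

Thus $\cA_0(\omega)$ is the graph of $\Phi^\omega:E_1\to E_2$. This map is
periodic because $\cA_0(\omega)$ is, and letting $t\to\infty$ in
\eqref{key} shows that it is $1$-Lipschitz. In $\mathbf E$ the graph is a
continuous image of a circle, so it is compact. Finally, each $F_t(p)$
contains a point of the graph, so
\[
d_H(B_t(\omega),\cA_0(\omega))\le2Re^{-at/2}.
\]
This proves \eqref{crit}. By Theorem \ref{thm-nested}, $\cA_0$ is
measurable and is the random attractor.
\end{proof}

\begin{corollary}\label{cor-curve}
Under \eqref{gap}, the random attractor $\cA$ of $\phi$ is a random
horizontal curve.
\end{corollary}

\begin{proof}
The set $\cA(\omega)=\cA_0(\omega)+\tilde z(\omega)$ is the graph of the
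map $p\mapsto\Phi^\omega(p-P\tilde z(\omega))+Q\tilde z(\omega)$.
\end{proof}

\begin{remark}\label{rk-param}
We have $a\alpha=\min\{\delta\lambda_1,\alpha^2-\delta\lambda_1\}$. So
\eqref{gap} holds for some $\delta\in(0,1]$ exactly when $\alpha^2\ge8$ and
$\lambda_1\ge4$, and one may then take $\delta=4/\lambda_1$.

Theorems 5.3 and 6.4 of \cite{SZS} assume $a>4L_F$, where $L_F$ is the
Lipschitz constant of $N$. By Lemma \ref{lm-norm}(3) this means
$a\alpha>8$. The first of those theorems also requires
$\frac2\alpha\big(\frac1\gamma+\frac1{a-2\gamma}\big)<1$ for some
$\gamma\in(0,a/2)$, which means $a\alpha>6+4\sqrt2$. Either assumption
implies \eqref{gap} with the same $\delta$. We do not claim that
\eqref{gap} is optimal; sharp gap conditions for deterministic damped wave
equations are studied in \cite{CKZ}.
\end{remark}

\section{Rotation Number}

The tube and Lemma \ref{lm-cone} also determine the mean speed of the
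solutions along $E_1$.

\begin{definition}
A number $\rho\in\RR$ is the {\rm rotation number} of \eqref{eq} if, almost
surely, $P\phi(t,\omega,\phi_0)/t\to\rho\eta_0$ as $t\to\infty$ for all
$\phi_0\in E$. The rotation number of \eqref{rde} is defined in the same
way, with $Y$ in place of $\phi$.
\end{definition}

\begin{lemma}\label{lm-dev}
Assume \eqref{gap}. If $k$ is a positive integer and
$\|Y_1-Y_2\|_E<\frac k2\|p_0\|_E$, then
\[
|\sigma(Y(t,\omega,Y_1))-\sigma(Y(t,\omega,Y_2))|<2\pi k
\quad\text{for all }t\ge0,\ \omega\in\Omega.
\]
\end{lemma}

\begin{proof}
Let $D(t)$ be the difference of the two solutions. By \eqref{per},
$D(t)\pm kp_0$ are also differences of solutions. Since
\[
\|P(D(0)\pm kp_0)\|_E>\tfrac k2\|p_0\|_E>\|QD(0)\|_E,
\]
Lemma \ref{lm-cone} gives $V(D(t)\pm kp_0)<0$ for all $t\ge0$. In
particular $P(D(t)\pm kp_0)\ne0$. So the continuous function
$\sigma(D(t))$, which starts in $(-2\pi k,2\pi k)$, never reaches either
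endpoint.
\end{proof}

\begin{theorem}\label{thm-rot}
Under \eqref{gap}, equation \eqref{rde} has a rotation number.
\end{theorem}

\begin{proof}
Put $x_t(\omega)=\sigma(Y(t,\omega,Z(\omega)))$. By Lemma \ref{lm-dev}, it
is enough to show that $x_t/t$ converges almost surely to a constant.

Given $s\ge0$, choose $j\in\ZZ$ with $|x_s(\omega)-2\pi j|\le\pi$. The point
$Y(s,\omega,Z(\omega))$ lies in $B(\theta_s\omega)$, so
\[
\|Y(s,\omega,Z(\omega))-jp_0-Z(\theta_s\omega)\|_E
\le\tfrac12\|p_0\|_E+R<\|p_0\|_E .
\]
Here we used $R\le\frac\alpha2|U|^{1/2}$ and
$\|p_0\|_E=\sqrt2\,\pi\alpha|U|^{1/2}$. Lemma \ref{lm-dev} with $k=2$,
applied at $\theta_s\omega$, gives
$|x_{s+t}(\omega)-2\pi j-x_t(\theta_s\omega)|<4\pi$. Therefore
\begin{equation}\label{add}
|x_{s+t}(\omega)-x_s(\omega)-x_t(\theta_s\omega)|\le5\pi,\qquad s,t\ge0.
\end{equation}

Fix an integer $T\ge1$. Applying $\sigma$ to \eqref{mild}, we find that
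$x_0=0$ and
\[
|\dot x_t(\omega)|\le\alpha^{-1}\big(1+|\bar f|
+|\overline{z(\theta_t\omega)}|\big).
\]
The right side has finite constant expectation and is $o(t)$. Hence $x_T$
is integrable, and $x_t-x_{T\lfloor t/T\rfloor}=o(t)$. By \eqref{add},
\[
\Big|x_{lT}(\omega)-\sum_{i=0}^{l-1}x_T(\theta_{iT}\omega)\Big|\le5\pi l,
\qquad l=1,2,\dots
\]
Birkhoff's theorem for the ergodic map $\theta_T$ now shows that, almost
surely, both $\liminf_{t\to\infty}x_t/t$ and $\limsup_{t\to\infty}x_t/t$
lie within $5\pi/T$ of $\EE x_T/T$. Letting $T\to\infty$, we conclude that
they coincide and equal the constant $\rho=\lim_{T\to\infty}\EE x_T/T$.
\end{proof}

\begin{corollary}\label{cor-rot}
Under \eqref{gap}, equation \eqref{eq} has the rotation number $\rho$. In
fact, almost surely, $\phi(t,\omega,\phi_0)/t\to\rho\eta_0$ in $E$ for all
$\phi_0\in E$.
\end{corollary}

\begin{proof}
By \eqref{Sbound}, every solution satisfies
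$QY(t)=Z(\theta_t\omega)+O(1)=o(t)$. Combine this with Theorem
\ref{thm-rot}, formula \eqref{conj} and $\tilde z(\theta_t\omega)=o(t)$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm-rot} also gives the error bound
$|\rho-\EE x_T/T|\le5\pi/T$ for every integer $T\ge1$, whatever the forcing
and the strength of the noise.
\end{remark}

\end{document}
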